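# A short proof of the Andersson–Driver approximation of Wiener measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson and Driver showed that two natural measures on broken geodesics in a compact Riemannian manifold converge weakly. One limit is Wiener measure, and the other is Wiener measure weighted by $\exp(-\frac16\int \mathrm{Scal})$. We deduce both limits from a single Itô–Gronwall estimate, proved here in a few lines. The idea is to adjoin the logarithm of the ratio of the two measures to the moving frame as one more coordinate. The term $-\frac16\mathrm{Scal}$ is the Itô drift of that coordinate. The proof covers arbitrary partitions and functionals of parallel transport, and it quotes no approximation theorem.

## 1. The theorem

Let $M$ be a closed Riemannian manifold of dimension $d$, or $\mathbb R^d$. Let $\pi:O(M)\to M$ be the bundle of orthonormal frames $u:\mathbb R^d\to T_{\pi u}M$. Fix $o\in M$ and a frame $u_0$ at $o$. Let $W(M)$ be the space of continuous paths $[0,1]\to M$ starting at $o$, with the uniform topology. Wiener measure $\nu$ on $W(M)$ is the law of the Markov process with transition semigroup $e^{s\Delta/2}$.

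For a partition $\mathcal P=\{0=s_0<\dots<s_n=1\}$, put $t_i=s_i-s_{i-1}$ and $|\mathcal P|=\max_i t_i$. Let $H_{\mathcal P}$ be the $dn$-dimensional manifold of paths $\sigma\in W(M)$ that are geodesic, not necessarily minimizing, on each $[s_{i-1},s_i]$. Its tangent vectors are variation fields $X$ along $\sigma$. Writing $X'$ for the covariant derivative, define

$$
G^1(X,X)=\sum_{i=1}^n t_i\,|X'(s_{i-1}+)|^2,\qquad
G^0(X,X)=\sum_{i=1}^n t_i\,|X(s_i)|^2 .
$$

Let $\mathrm{Vol}_{G^j}$ be the measure with density $\sqrt{\det G^j}$ in any chart. The form $G^0$ may be degenerate. With $E(\sigma)=\int_0^1|\sigma'|^2ds$, set

$$
\nu^1_{\mathcal P}=\frac{e^{-E/2}\,\mathrm{Vol}_{G^1}}{(2\pi)^{dn/2}},\qquad
\nu^0_{\mathcal P}=\frac{e^{-E/2}\,\mathrm{Vol}_{G^0}}{(2\pi)^{dn/2}(t_1\cdots t_n)^d}.
$$

**Theorem** (Andersson–Driver [AD, Theorems 1.8, 4.17 and 6.1]). *For every bounded continuous $f:W(M)\to\mathbb R$,*

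$$
\lim_{|\mathcal P|\to0}\int f\,d\nu^1_{\mathcal P}=\int f\,d\nu, \tag{1}
$$

$$
\lim_{|\mathcal P|\to0}\int f\,d\nu^0_{\mathcal P}=\int f(\sigma)\,e^{-\frac16\int_0^1\mathrm{Scal}(\sigma(s))\,ds}\,d\nu(\sigma). \tag{2}
$$

*More generally, both limits hold for $f(\sigma)=F(/\!/\sigma)$, where $F$ is bounded and continuous on $C([0,1];O(M))$. Here $/\!/\sigma$ is the parallel transport of $u_0$ along $\sigma$, understood on the right-hand sides as stochastic parallel transport.*

## 2. Previous proofs, and what is new

The original proof [AD] obtains (1) by differentiating Cartan's development map and quoting a Wong–Zakai theorem. It obtains (2) by a separate and much longer analysis of the density $d\nu^0_{\mathcal P}/d\nu^1_{\mathcal P}$.

The simplest alternative I know is the semigroup method of Smolyanov, von Weizsäcker and Wittich [SWW]. It combines a Chernoff theorem for nonuniform partitions, asymptotics of Gaussian integrals, and tightness in Skorokhod space. Bär and Pfäffle [BP] derive the corresponding semigroup formulas, also for vector bundles, from heat kernel asymptotics. They refer to [SWW] for convergence on path space.

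For unweighted geodesic random walks, the invariance principle is classical [J], and strong error bounds are also known (see [ZS]). Wu [W] treats noncompact manifolds by reduction to [AD]. Muratore-Ginanneschi [MG] recently gave an elementary but explicitly heuristic derivation of the factor $\frac16$ from the Jacobian of the exponential map and the rule $dB\otimes dB=I\,ds$.

**What is new is the proof.** We regard the pair (frame, logarithm of the density) as one Markov chain driven by Brownian increments. One application of Lemma 3 gives its limit, and hence (1), (2) and their parallel transport versions together. This removes the separate asymptotic analysis of the density, and no tightness argument is needed. To my knowledge the theorem has not been proved this way before. Section 4 compares the proofs step by step.

The ingredients have precedents, and all three are proved below.

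- Lemma 1 is equivalent to [AD, Theorems 4.10 and 5.9]. Triangularity is also used there, but we do not need the differential of the development map.
- Lemma 2 is classical.
- Lemma 3 is a variant of the "2-jet scheme" theorem of Armstrong and Brigo [AB, Theorem 1], for arbitrary partitions and with the maximum inside the expectation. Interpolating by the running Brownian increment, as in its proof, is a standard device for Euler-type schemes [KP].

The frame bundle construction of Brownian motion is due to Eells, Elworthy and Malliavin; see [H].

We assume only textbook material: the Jacobi equation, embedding of compact manifolds, smoothness of the heat flow of smooth data, Gronwall's lemma, and basic Itô calculus, including existence for Lipschitz equations.

## 3. Proof

### Step 1. The two measures in coordinates

For $u\in O(M)$ and $v\in\mathbb R^d$, let $\Gamma(u,v)\in O(M)$ be the parallel transport of $u$ to the end of the geodesic $r\mapsto\exp_{\pi u}(r\,uv)$, $0\le r\le1$. The map $\Gamma$ is smooth. Put

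$$
J(u,v)=\bigl|\det\,(d\exp_{\pi u})_{uv}\bigr| .
$$

Given $v_1,\dots,v_n\in\mathbb R^d$, define

$$
u_i=\Gamma(u_{i-1},v_i),\qquad
u_{\mathcal P}(s)=\Gamma\Bigl(u_{i-1},\frac{s-s_{i-1}}{t_i}\,v_i\Bigr)\quad (s_{i-1}\le s\le s_i),
$$

$$
\rho_{\mathcal P}=\prod_{i=1}^nJ(u_{i-1},v_i).
$$

Then $\sigma=\pi u_{\mathcal P}$ is the broken geodesic with $\sigma'(s_{i-1}+)=u_{i-1}v_i/t_i$, and $/\!/\sigma=u_{\mathcal P}$. The $v_i$ form a global chart of $H_{\mathcal P}$, in which $E=\sum_i|v_i|^2/t_i$.

**Lemma 1.** *Under $\nu^1_{\mathcal P}$ the $v_i$ are independent, with laws $N(0,t_iI)$. Moreover $\nu^0_{\mathcal P}=\rho_{\mathcal P}\,\nu^1_{\mathcal P}$.*

*Proof.* Put

$$
T^1X=\bigl(\sqrt{t_i}\,X'(s_{i-1}+)\bigr)_{i=1}^n,\qquad T^0X=\bigl(\sqrt{t_i}\,X(s_i)\bigr)_{i=1}^n .
$$

Since $G^j(X,X)=|T^jX|^2$, the density of $\mathrm{Vol}_{G^j}$ in our chart is $|\det T^j|$.

Let $X$ be the field obtained by varying $v_k$ alone, in a direction $w$. The path does not move before time $s_{k-1}$, so the components $i<k$ of $T^jX$ vanish. Thus both $T^j$ are block triangular. On $[s_{k-1},s_k]$ we are varying the initial velocity of a geodesic with a fixed starting point, so

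$$
X'(s_{k-1}+)=u_{k-1}w/t_k,\qquad X(s_k)=(d\exp_{\pi u_{k-1}})_{u_{k-1}v_k}(u_{k-1}w).
$$

These formulas give the diagonal blocks. Hence

$$
|\det T^1|=\prod_k t_k^{-d/2},\qquad |\det T^0|=\rho_{\mathcal P}\prod_k t_k^{d/2}.
$$

Substituting in the definitions gives $\nu^1_{\mathcal P}=\prod_k(2\pi t_k)^{-d/2}e^{-|v_k|^2/2t_k}\,dv_k$ and $\nu^0_{\mathcal P}=\rho_{\mathcal P}\nu^1_{\mathcal P}$. ∎

From now on, $B$ is a standard Brownian motion in $\mathbb R^d$ with filtration $(\mathcal F_s)$, and we take

$$
v_i=B(s_i)-B(s_{i-1}).
$$

It suffices to treat $f=F(/\!/\,\cdot)$, since a bounded continuous $f$ on $W(M)$ has this form with $F(u)=f(\pi\circ u)$. By Lemma 1,

$$
\int f\,d\nu^1_{\mathcal P}=\mathbb E\,F(u_{\mathcal P}),\qquad
\int f\,d\nu^0_{\mathcal P}=\mathbb E\bigl[F(u_{\mathcal P})\,\rho_{\mathcal P}\bigr]. \tag{3}
$$

If $M=\mathbb R^d$, choose coordinates with $o=0$ and $u_0=I$. Then $J=1$, parallel transport is trivial, and $\sigma$ is the piecewise linear interpolation of $B$. This converges uniformly to $B$, so the theorem follows by dominated convergence. We now assume that $M$ is compact.

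### Step 2. The Jacobian of one step

**Lemma 2.** *There is $c>0$ such that $J(u,v)\le e^{c|v|^2}$ for all $u$ and $v$. As $v\to0$, uniformly in $u$,*

$$
J(u,v)=1-\tfrac16\mathrm{Ric}(uv,uv)+O(|v|^3).
$$

*Proof.* Write the Jacobi equation along $r\mapsto\exp_{\pi u}(r\,uv)$ in the parallel frame $\tau_r=\Gamma(u,rv)$. It gives $J=|\det Y(1)|$, where

$$
Y(r)=rI-\int_0^r(r-q)K(q)Y(q)\,dq,\qquad K(r)w=\tau_r^{-1}R(\tau_rw,\tau_rv)\tau_rv .
$$

Since $R$ and $\nabla R$ are bounded, $\|K(r)\|\le\kappa|v|^2$ for some $\kappa>0$, and $K(r)=K(0)+O(|v|^3)$. Gronwall's lemma gives $\|Y(r)\|\le e^{\kappa|v|^2}$ on $[0,1]$. This proves the bound, with $c=d\kappa$.

For $|v|\le1$, the integral equation now gives $Y(r)=rI+O(|v|^2)$. Substituting this back and using $\int_0^1(1-q)q\,dq=\frac16$, we get

$$
Y(1)=I-\tfrac16K(0)+O(|v|^3).
$$

Take determinants and use $\operatorname{tr}K(0)=\mathrm{Ric}(uv,uv)$. ∎

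We need two consequences. First, $\log J$ is smooth near $v=0$, and

$$
\partial_v\log J(u,0)=0,\qquad \tfrac12\Delta_v\log J(u,0)=-\tfrac16\mathrm{Scal}(\pi u), \tag{4}
$$

where $\Delta_v$ is the Euclidean Laplacian in $v$. Second, for $|\mathcal P|\le 1/(8c)$,

$$
\mathbb E\,\rho_{\mathcal P}^2\le\prod_i\mathbb E\,e^{2c|v_i|^2}=\prod_i(1-4ct_i)^{-d/2}\le e^{4cd}. \tag{5}
$$

The last step uses $(1-x)^{-1}\le e^{2x}$ for $0\le x\le\frac12$.

### Step 3. Iterating a map along Brownian increments

**Lemma 3.** *Let $\Phi:\mathbb R^m\times\mathbb R^d\to\mathbb R^m$ be smooth, with bounded derivatives of orders $1$, $2$ and $3$, and with $\Phi(z,0)=z$. Fix $z_0\in\mathbb R^m$, put $z_i=\Phi(z_{i-1},v_i)$, and let $Z$ solve the Itô equation*

$$
dZ=\partial_v\Phi(Z,0)\,dB+\tfrac12\Delta_v\Phi(Z,0)\,ds,\qquad Z(0)=z_0 .
$$

*Then $\mathbb E\max_i|z_i-Z(s_i)|^2\le C|\mathcal P|$, where $C$ depends only on $\Phi$.*

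*Proof.* The functions $a=\partial_v\Phi$ and $b=\frac12\Delta_v\Phi$ are bounded and Lipschitz, so $Z$ exists. For $s\in(s_{i-1},s_i]$, put

$$
\beta(s)=B(s)-B(s_{i-1}),\qquad V(s)=\Phi(z_{i-1},\beta(s)),
$$

and let $V(0)=z_0$. Then $V$ is continuous and adapted, and $V(s_i)=z_i$. By Itô's formula, on this interval,

$$
dV=a(z_{i-1},\beta)\,dB+b(z_{i-1},\beta)\,ds .
$$

Since $|V-z_{i-1}|\le C|\beta|$, these coefficients differ from $a(Z,0)$ and $b(Z,0)$ by at most $C(|V-Z|+|\beta|)$. Also $\mathbb E|\beta(s)|^2\le d\,|\mathcal P|$.

Let $\varepsilon(s)=\mathbb E\sup_{r\le s}|V(r)-Z(r)|^2$, which is finite because $a$ and $b$ are bounded. Doob's inequality, the Itô isometry and Cauchy–Schwarz give

$$
\varepsilon(s)\le C\int_0^s\bigl(\varepsilon(r)+|\mathcal P|\bigr)\,dr .
$$

Gronwall's lemma yields $\varepsilon(1)\le C|\mathcal P|$. ∎

By the chain rule, Itô's formula for this process $Z$ and a smooth function $g$ reads

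$$
dg(Z)=\partial_v(g\circ\Phi)(Z,0)\,dB+\tfrac12\Delta_v(g\circ\Phi)(Z,0)\,ds . \tag{6}
$$

### Step 4. The frame and the density converge together

Embed the compact manifold $O(M)$ smoothly in some $\mathbb R^N$. Choose $\delta>0$ such that $J(u,v)>0$ whenever $|v|<2\delta$. By a partition of unity, there is a compactly supported smooth map $\psi:\mathbb R^N\times\mathbb R^d\to\mathbb R^{N}\times\mathbb R$ that equals $(\Gamma,\log J)$ on $O(M)\times\{|v|\le\delta\}$. For $(y,\ell)\in\mathbb R^N\times\mathbb R$, define

$$
\Phi\bigl((y,\ell),v\bigr)=(y,\ell)+\psi(y,v)-\psi(y,0).
$$

This map satisfies the hypotheses of Lemma 3, and

$$
\Phi\bigl((u,\ell),v\bigr)=\bigl(\Gamma(u,v),\ \ell+\log J(u,v)\bigr)\qquad\text{for } u\in O(M),\ |v|\le\delta. \tag{7}
$$

Apply Lemma 3 with $z_0=(u_0,0)$, and write $Z=(U,L)$. The process $Z$ does not depend on $\mathcal P$.

Let $\eta=\max_i|v_i|$. Since $B$ is uniformly continuous on $[0,1]$, $\eta\to0$ almost surely as $|\mathcal P|\to0$. On the event $\{\eta\le\delta\}$, induction using (7) gives

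$$
z_i=\Bigl(u_i,\ \sum_{k\le i}\log J(u_{k-1},v_k)\Bigr).
$$

On that event we therefore have $|\log\rho_{\mathcal P}-L(1)|\le|z_n-Z(1)|$ and, for $s\in[s_{i-1},s_i]$,

$$
|u_{\mathcal P}(s)-U(s)|\le C\eta+|z_{i-1}-Z(s_{i-1})|+|U(s_{i-1})-U(s)| .
$$

Lemma 3 and the uniform continuity of $U$ now show that, as $|\mathcal P|\to0$,

$$
\sup_s|u_{\mathcal P}(s)-U(s)|\to0\quad\text{and}\quad\rho_{\mathcal P}\to e^{L(1)}\qquad\text{in probability}.
$$

In particular $U$ almost surely stays in the closed set $O(M)$, and $F(u_{\mathcal P})\to F(U)$ in probability. By (5), both integrands in (3) are bounded in $L^2$, so they are uniformly integrable. Hence

$$
\int f\,d\nu^1_{\mathcal P}\to\mathbb E\,F(U),\qquad
\int f\,d\nu^0_{\mathcal P}\to\mathbb E\bigl[F(U)\,e^{L(1)}\bigr]. \tag{8}
$$

### Step 5. Reading off the limit

Put $\xi=\pi U$. Since $U$ stays in $O(M)$, we may use (7) to evaluate (6). We do so for three choices of $g$, extending smooth functions from $O(M)$ to $\mathbb R^N$ where necessary.

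*The density.* Take $g(u,\ell)=\ell$. By (4) the martingale term vanishes, and

$$
L(1)=-\tfrac16\int_0^1\mathrm{Scal}(\xi(s))\,ds .
$$

*The path.* Take $g(u,\ell)=h(\pi u)$ with $h\in C^\infty(M)$. Then $g\circ\Phi=h(\exp_{\pi u}uv)$ for small $v$, and its $v$-Laplacian at $0$ is $\Delta h(\pi u)$. So $h(\xi)$ has drift $\frac12\Delta h(\xi)$. Apply Itô's formula in the same way to the smooth time-dependent function $h_s=e^{(t-s)\Delta/2}h$, $0\le s\le t$. The time derivative cancels the drift, so the bounded process $h_s(\xi(s))$ is a martingale. Thus

$$
\mathbb E\bigl[h(\xi(t))\mid\mathcal F_s\bigr]=\bigl(e^{(t-s)\Delta/2}h\bigr)(\xi(s)).
$$

Since $\xi$ is continuous and starts at $o$, its law is $\nu$.

*The frame.* Take $g\in C^\infty(O(M))$. For the standard basis $e_1,\dots,e_d$ of $\mathbb R^d$, the curve $r\mapsto\Gamma(u,re_\alpha)$ is the integral curve through $u$ of the standard horizontal vector field $H_\alpha$. So (6) becomes

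$$
dg(U)=\sum_\alpha H_\alpha g(U)\,dB^\alpha+\tfrac12\sum_\alpha H_\alpha^2g(U)\,ds .
$$

This is the Stratonovich equation $dU=\sum_\alpha H_\alpha(U)\circ dB^\alpha$. Thus $U$ is the horizontal lift of $\xi$ starting at $u_0$, which is by definition the stochastic parallel transport $/\!/\xi$ (see [H, Chapter 2]).

With these identifications, the two limits in (8) are (1) and (2) for $f=F(/\!/\,\cdot)$. The theorem is proved. ∎

## 4. Comparison with the earlier proofs

| Task | Andersson–Driver [AD] | Semigroup method [SWW] | This proof |
|---|---|---|---|
| Computing the measures | Structure equations, differential of the development map, Jacobi transfer matrices | Starts from kernels on $M$, interpolated by minimizing geodesics | One variation gives both determinants |
| Convergence on path space | Wong–Zakai theorem, quoted | Nonuniform Chernoff theorem, quoted tightness criteria in Skorokhod space, transfer to continuous paths | Lemma 3, proved in full |
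| The curvature factor | Remainders summed along the path, exponential martingale estimates (Fernique, Novikov), Riemann sums | Asymptotics of Gaussian integrals and a separate renormalization argument | The last coordinate in the same application of Lemma 3 |
| Long geodesic segments | Bishop's comparison theorem and tail estimates | Only minimizing segments occur | Continuity of $B$ and the Gaussian integral (5) |
| Parallel transport | Included | Not covered by weak convergence on $W(M)$ | Included |
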